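\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The nonlinear central limit theorem in random media]{The nonlinear central limit theorem for the $p$-Laplacian on percolation clusters and in ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

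\begin{abstract}
We determine the large time profile of nonnegative finite mass solutions of the evolution $p$-Laplacian, $p>2$, on $\Z^N$ with random edge weights. Suppose the weights are independent, have finite mean, and their positive edges are supercritical. Then almost surely every solution converges to the Barenblatt solution of a deterministic norm. For finitely supported data all moments converge, and on percolation clusters the convergence is uniform.

The same profile appears for ergodic weights under a moment condition whose order is linear in $N$. We show that this order is necessary. In high dimension there are ergodic weights, bounded below and with moments of order $c_pN$, for which a fixed part of the mass of every solution condenses on a set of vanishing density. This cannot happen for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

We study the large time behaviour of nonnegative solutions of
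\begin{equation}\label{eq:pde}
\partial_tu=\Delta_pu\quad\text{in }V\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
where $p>2$ and
\[
\Delta_pf(x)=\frac1{m(x)}\sum_y\omega(x,y)|f(y)-f(x)|^{p-2}(f(y)-f(x)),\qquad m(x)=\sum_y\omega(x,y).
\]
The weights, or conductances, $\omega\ge0$ are random variables on the nearest neighbour edges of $\Z^N$, $N\ge2$. Our standing assumption is:
\begin{itemize}
\item[(A)] The law of $\omega$ is stationary and ergodic under the shifts $\tau_x$, $\E\omega<\infty$, and almost surely the edges of positive weight have exactly one infinite cluster $V$.
\end{itemize}
We reset $\omega=0$ off $V$, and put $\bar m=\E m(0)$, $p'=p/(p-1)$ and
\[
\beta=\frac1{N(p-2)+p}.
\]

Andreucci and Tedeev \cite{AT} proved that on graphs such as $\Z^N$ a solution of finite mass has height of order $t^{-N\beta}$ and spreads over distances of order $t^\beta$. These are the scales of the Barenblatt solution. One expects that the solution converges to a Barenblatt solution, which is the nonlinear form of the central limit theorem. We prove this for all supercritical independent weights of finite mean and for a large class of ergodic weights. We also show that it is false for general ergodic weights.

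We write $|x|$ for the maximum norm, $Q_r=\{|x|\le r\}$ and $A_r=Q_{4r}\setminus Q_{r/2}$. We regard $m$ as a measure on $V$, and $\|\cdot\|_q$ is the norm of $\ell^q=\ell^q(V,m)$. For an edge $e$, $\nabla f(e)$ is the increment of $f$ along $e$, and $f_e$ is the larger of the values of $f$ at its ends. We put $\En(f)=\sum_e\omega|\nabla f|^p$, and $\En(f;A)$ is the same sum over the edges contained in $A$. Constants $C,c>0$ may change from line to line.

The \emph{effective energy} is
\begin{equation}\label{eq:W}
W(\xi)=\frac1{\bar m}\inf_{\chi\in L^\infty(\PP)}\E\sum_{i=1}^N\omega(0,e_i)\,|\xi_i+\chi\circ\tau_{e_i}-\chi|^p,\qquad\xi\in\R^N.
\end{equation}
We call it \emph{nondegenerate} if $W(\xi)>0$ for $\xi\ne0$. Then $W^{1/p}$ is a norm. Let $H$ be its dual norm, and define the Barenblatt solution of mass $M$ by
\[
U_M(x,t)=t^{-N\beta}F_M(xt^{-\beta}),\qquad
F_M(y)=\Big(C_M-\frac{p-2}p\,\beta^{\frac1{p-1}}H(y)^{p'}\Big)_+^{\frac{p-1}{p-2}},\qquad \bar m\int F_M=M.
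\]

The estimates of \cite{AT} rest on a global Faber--Krahn inequality. This inequality is too weak in a random medium: a percolation cluster contains arbitrarily long dangling paths, so its Faber--Krahn function is one-dimensional. We use instead an inequality that is required only where a suitable cutoff function varies.

\begin{definition}\label{d:shell}
The graph satisfies the \emph{shell inequality} if for every $\eps>0$ there are $\delta,C,r_0>0$ with the following property. For each dyadic $r\ge r_0$ there is $\eta_r:V\to[0,1]$, equal to $1$ on $Q_r$ and to $0$ off $Q_{2r}$, such that $\En(\eta_r)\le Cr^{N-p}$ and
\begin{equation}\label{eq:shell}
\sum_e\omega|\nabla\eta_r|^pf_e^p\le\eps^p\,\En(f;A_r)
\quad\text{whenever } f\ge0,\ \ m(\{f>0\}\cap A_r)\le\delta r^N.
\end{equation}
\end{definition}

For the weights we consider, the bound $\|u(t)\|_\infty\le Ct^{-N\beta}$ is not available. The following estimate takes its place.

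\begin{proposition}\label{p:weighted}
Assume \textup{(A)}, that $W$ is nondegenerate, and that the shell inequality holds almost surely. Then almost surely, for some $\alpha<N$ and for all $\alpha>N$, every solution with finitely supported $u_0\ge0$ satisfies
\begin{equation}\label{eq:weighted}
\sum_x(1+|x|)^\alpha u(x,t)^2m(x)\le C(\alpha,\omega,u_0)\,t^{\beta(\alpha-N)},\qquad t\ge1.
\end{equation}
\end{proposition}

Our main result is the following.

\begin{theorem}\label{t:main}
Assume \textup{(A)} and one of the following conditions.
\begin{enumerate}
\item[(i)] The weights are i.i.d., and $\PP(\omega>0)$ exceeds the critical probability of bond percolation on $\Z^N$.
\item[(ii)] $\omega>0$ and $\E\omega^a+\E\omega^{-b}<\infty$, where $1\le a<\infty$, $\frac1{p-1}\le b<\infty$ and
\[
\frac1a+\frac1b\le\frac p{N-1},
\]
with strict inequality if $a=1$ and $N\ge3$.
\item[(iii)] $W$ is nondegenerate and the shell inequality holds almost surely.
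\end{enumerate}
Then $W$ is nondegenerate and, almost surely, for every $u_0\ge0$ with $\|u_0\|_1=M<\infty$,
\begin{equation}\label{eq:clt}
\lim_{t\to\infty}\|u(t)-U_M(t)\|_1=0.
\end{equation}
If $u_0$ is finitely supported, then for every $q>0$
\begin{equation}\label{eq:moments}
\lim_{t\to\infty}\sum_x(1+|x|t^{-\beta})^q\,|u(x,t)-U_M(x,t)|\,m(x)=0.
\end{equation}
\end{theorem}

\begin{remark}
In case (i) nothing is assumed about small weights, and the finite mean cannot be dropped. Indeed, if $\E\omega=\infty$, then $\|t^{-N\beta}F(\cdot\,t^{-\beta})\|_1\to\infty$ for every continuous $F\not\equiv0$, while $u$ conserves its mass.
\end{remark}

On percolation clusters we obtain a local limit theorem.

\begin{theorem}\label{t:uniform}
In case \textup{(i)}, suppose that $\omega$ takes values in $\{0\}\cup[1/K,K]$ for some $K$. Then almost surely, for every finitely supported $u_0\ge0$ of mass $M$,
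\[
\lim_{t\to\infty}t^{N\beta}\|u(t)-U_M(t)\|_\infty=0.
\]
\end{theorem}

For $p=2$, first moments give a central limit theorem in probability in every dimension \cite{KV,DFGW}. One might therefore suspect that the dependence on $N$ in (ii) comes from the method. It does not.

\begin{theorem}\label{t:counter}
For every $p>2$ there is $c_p>0$ such that the following holds for all large $N$. There are stationary ergodic weights with $\omega\ge1$ and $\E\omega^{c_pN}<\infty$ for which, almost surely, every solution with $0\le u_0\in\ell^1$, $u_0\not\equiv0$, satisfies
\begin{equation}\label{eq:condense}
\inf_{\Lambda>0}\ \liminf_{t\to\infty}\sum_{x:\,m(x)>\Lambda}u(x,t)\,m(x)>0.
\end{equation}
In particular \eqref{eq:clt} fails for every such solution.
\end{theorem}

\begin{remark}
The last assertion holds because the sum in \eqref{eq:condense}, computed for $U_M$, tends to $M\,\E[m;m>\Lambda]/\bar m$. For $p=2$, \eqref{eq:condense} is impossible under (A): if $u_0=\one_{\{0\}}$, reversibility shows that the sum has expectation $\E[m;m>\Lambda]$ for every $t$.

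The medium of Theorem~\ref{t:counter} still homogenizes for macroscopic data, by Proposition~\ref{p:hom}. So the large time behaviour of a point source is not determined by the homogenized equation.
\end{remark}

We now comment on earlier work. For well-posedness of \eqref{eq:pde} see \cite{HM}. The bounds of \cite{AT} were recently extended to Leibenson's equation by S\"urig and Zhao \cite{SZ}. These papers give rates of decay and of propagation, but no limit profile. In $\R^N$, convergence to the Barenblatt solution is due to Kamin and V\'azquez \cite{KaV}, whose rescaling method we follow. The entropy argument in Lemma~\ref{l:attract} goes back to \cite{DD,Ag}. We know of no earlier result on the large time profile of \eqref{eq:pde} in a random medium.

In the linear case, the counterpart of (i) is the invariance principle of Andres, Barlow, Deuschel and Hambly \cite{ABDH}. The counterpart of Theorem~\ref{t:uniform} is due to Barlow and Hambly \cite{BH}, and sup bounds can fail when the weights are not bounded below \cite{BBHK}. Condition (ii) is that of Bella and Sch\"affner \cite{BS2} for local boundedness in the elliptic problem, and we use their idea of placing a cutoff on good slices \cite{BS1}. Definition~\ref{d:shell} is a relative of the cutoff Sobolev inequality of \cite{BB}. A hierarchical counterexample to the quenched linear theorem, with moments of order less than one, was given in \cite{BBT}.

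Homogenization with degenerate weights is treated in \cite{ZP,NSS}. Section~\ref{s:hom} follows this line, with compactness obtained from an argument of Allard \cite{Al}. The linear proofs of the central limit theorem use martingales and the symmetry of the heat kernel, and neither is available here. The two main new ingredients are the Nash type inequality with memory \eqref{eq:nash} and the network of Lemma~\ref{l:net}, which exploits the asymmetry of the nonlinear Green function.

Section~\ref{s:prelim} contains preliminary material and Section~\ref{s:hom} the homogenization results. Proposition~\ref{p:weighted} is proved in Section~\ref{s:weighted}. Theorems~\ref{t:main}, \ref{t:uniform} and~\ref{t:counter} are proved in Sections~\ref{s:main}, \ref{s:uniform} and~\ref{s:counter}.

\subsection{Examples}
1) On a supercritical Bernoulli cluster, finitely supported data satisfy
\[
t^{N\beta}\|u(t)\|_\infty\to F_M(0),\qquad t^{-q\beta}\sum_x|x|^qu(x,t)m(x)\to\bar m\int|y|^qF_M\,dy\quad(q>0).
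\]
The mass fills asymptotically a ball of the norm $H$. If no edge is removed, $H$ is a multiple of the $\ell^{p'}$ norm. In \cite{AT} moments are bounded for $q<1$.

2) If $N=2$, condition (ii) asks only that $\E\omega+\E\omega^{-1/(p-1)}<\infty$.

3) For ergodic weights $\omega\ge1$, a finite mean suffices when $N<p+1$, in particular when $N=2,3$. For large $N$ the critical order of integrability lies between $c_pN$ and $(N-1)/p$. We do not determine it exactly.

\section{Preliminary material}\label{s:prelim}

\subsection{The flow on the graph}
Put $\sigma(s)=|s|^{p-2}s$ and $\LL=m\Delta_p$, so that $-\sum_xg\,\LL f=\sum_e\omega\,\sigma(\nabla f)\nabla g$. The operator $\Delta_p$ is Lipschitz on bounded subsets of $\ell^1\cap\ell^\infty$. Since $\sigma$ is increasing, $\sum\Phi(u-v)m$ is nonincreasing for two solutions $u,v$ and every convex $\Phi\ge0$ with $\Phi(0)=0$. Hence \eqref{eq:pde} defines a global flow $S_t$ which preserves order and mass and contracts every $\ell^q$. It extends by continuity to $\ell^1$, and this defines the solution for $u_0\in\ell^1$. The same computation gives, for finitely supported $C^1$ functions $v$,
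\begin{equation}\label{eq:stab}
\|S_tv(0)-v(t)\|_1\le\int_0^t\sum_x|m\,\partial_tv-\LL v|\,d\tau.
\end{equation}
Finitely supported data have finite moments of all orders at all times, because $|\Delta_pu|$ is bounded by a multiple of $u$ plus its average over neighbours. This justifies the summations by parts below.

The scaling $S_t(\lambda f)=\lambda S_{\lambda^{p-2}t}f$ gives the estimates of B\'enilan and Crandall \cite{BC1}: for $u_0\ge0$ and $1\le q\le\infty$,
\begin{equation}\label{eq:BC}
\partial_tu\ge-\frac u{(p-2)t},\qquad\|\partial_tu(t)\|_q\le\frac{2\|u_0\|_q}{(p-2)t}.
\end{equation}
If $u(x,t)=0$ with $t>0$, then $u(x,\cdot)$ vanishes on $[0,t]$, and by the equation so does $u$ at the neighbours of $x$. Thus nontrivial solutions are positive for $t>0$. Testing with $u\wedge k$ and using \eqref{eq:BC} gives
\begin{equation}\label{eq:trunc}
\En(u(t)\wedge k)\le\frac{kM}{(p-2)t},\qquad k>0.
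\end{equation}

\subsection{The effective energy}
Let $W$ be nondegenerate. We identify a random variable $g$ with the field $g(x)=g(\tau_x\omega)$. The infimum in \eqref{eq:W} is attained at a field $\Phi^\xi$ in the closure of the competitors in the weighted $L^p$ space. The flux
\[
j_i^\xi=\bar m^{-1}\omega(0,e_i)\,\sigma(\Phi^\xi_i)
\]
is integrable. By the Euler--Lagrange equation, $\dv j^\xi(x):=\sum_i(j^\xi_i(x)-j^\xi_i(x-e_i))=0$. Using $\Phi^\xi+\zeta$ as a competitor for $\xi+\zeta$, we see that the convex function $W$ is differentiable and
\[
\A(\xi):=p^{-1}\nabla W(\xi)=\E j^\xi.
\]
Clarkson's inequality passes to the infimum in \eqref{eq:W} and yields
\begin{equation}\label{eq:mono}
(\A(\xi)-\A(\zeta))\cdot(\xi-\zeta)\ge c|\xi-\zeta|^p.
\end{equation}
So $\A$ is a homeomorphism of $\R^N$, with inverse $\nabla H^{p'}/p'$.

\subsection{The limit equation}
Let $\bar S_t$ be the gradient flow of $p^{-1}\int W(\nabla v)$ in $L^2(\R^N)$. It solves $\partial_tv=\dv\A(\nabla v)$ and extends to an order preserving contraction semigroup in $L^1$ \cite{BC2}. Put $\Psi=\beta^{1/(p-1)}H^{p'}/p'$, so that $\A(\nabla\Psi)=\beta y$. The function $F=F_M$ belongs to $C_c^1$ and satisfies
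\begin{equation}\label{eq:profile}
\nabla F=-F^{\frac1{p-1}}\nabla\Psi,
\end{equation}
that is, $\A(\nabla F)=-\beta yF$. Hence $U_M$ is a solution. By comparison, bounded compactly supported data keep these properties, and mass is conserved. The maps
\[
T_\lambda f(y)=\lambda^N(\bar S_{\lambda^{1/\beta}-1}f)(\lambda y),\qquad\lambda\ge1,
\]
are contractions of $L^1$ that fix each $F_M$.

\begin{lemma}\label{l:attract}
As $\lambda\to\infty$, $T_\lambda f\to F_M$ in $L^1$, uniformly on precompact sets of functions $f\ge0$ with $\bar m\int f=M$.
\end{lemma}

\begin{proof}
By contraction it suffices to treat one bounded compactly supported $f$. Then $v(\tau)=T_{e^{\beta\tau}}f$ is bounded by some $F_{M'}$ and solves $\partial_\tau v=\dv(\A(\nabla v)+\beta yv)$. Put $\gamma=2-\frac1{p-1}$ and $\zeta=-v^{1/(p-1)}\nabla\Psi$. Test the equation with $\frac{(v+\eps)^{\gamma-1}-\eps^{\gamma-1}}{\gamma-1}+\Psi$ and let $\eps\to0$. By monotone convergence, in the integrated sense,
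\[
\frac d{d\tau}\int\Big(\frac{v^\gamma}{\gamma(\gamma-1)}+\Psi v\Big)=-\int_{\{v>0\}}v^{-\frac1{p-1}}(\A(\nabla v)-\A(\zeta))\cdot(\nabla v-\zeta).
\]
Since $v$ is bounded, \eqref{eq:mono} gives $\nabla v-\zeta\to0$ in $L^p$ along a sequence of times. By Rellich's theorem a subsequence converges in $L^1$ to a bounded solution $F\ge0$ of \eqref{eq:profile}. This $F$ is Lipschitz, hence $C^1$, and is nonincreasing along rays. Integrating along rays and using the mass gives $F=F_M$. Finally $\|v(\tau)-F_M\|_{L^1}$ is nonincreasing.
\end{proof}

\section{Compactness and homogenization}\label{s:hom}

In this section we assume only (A) and that $W$ is nondegenerate. We fix an $\omega$ for which the ergodic theorem holds for the countably many fields used below. In particular $m(Q_r)\le Cr^N$ for $r\ge1$, and the averages of each such field over large cubes are uniformly integrable. Put
\[
\|f\|_{q,R}^q=\bar m^{-1}R^{-N}\|f\|_q^q,\qquad\En_R=\bar m^{-1}R^{p-N}\En.
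\]
Then $S_{R^pt}$ is the gradient flow of $\En_R/p$ for the norm $\|\cdot\|_{2,R}$.

Let $R\to\infty$ along a sequence. We say that $f_R\to f$ \emph{in $L^q$} if $\|f_R-\varphi(\cdot/R)\|_{q,R}\to\|f-\varphi\|_{L^q}$ for all $\varphi\in C_c(\R^N)$. Extend $f_R$ to $\Z^N$ by its value at the closest point of $V$, with ties broken in a translation covariant way. A uniformly bounded sequence converges \emph{locally} to $f$ if $\hat f_R(y):=f_R(\lfloor Ry\rfloor)\to f$ in $L^1_{\rm loc}$. In that case the ergodic theorem gives
\begin{equation}\label{eq:local}
\bar m^{-1}R^{-N}\sum_x\psi(x/R,f_R(x))\,m(x)\to\int\psi(y,f(y))\,dy
\end{equation}
for continuous $\psi$ with compact support in $y$.

\begin{lemma}\label{l:compact}
If $\|f_R\|_\infty$ and $\En_R(f_R)$ are bounded, then a subsequence converges locally to a function $f$ with $\int W(\nabla f)\le\liminf\En_R(f_R)$.
\end{lemma}

\begin{proof}
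Fix $z\in\Z^N$. Outside a set of $x$ whose density tends to $0$ as $n\to\infty$, the points of $V$ closest to $x$ and to $x+z$ are joined inside $x+Q_n$ by edges of weight at least $1/n$. As $\En(f_R)=O(R^{N-p})$, it follows that $f_R(x+z)-f_R(x)\to0$ in density on every cube $Q_{\rho R}$. Let $\langle\cdot\rangle_L$ denote the average over $x+Q_L$. For an integrable stationary field $g$ we deduce
\begin{equation}\label{eq:decouple}
\limsup_{R}R^{-N}\sum_{Q_{\rho R}}\big|\langle gf_R\rangle_L-(\E g)f_R\big|\le C(\rho)\,\E|\langle g\rangle_L-\E g|,
\end{equation}
and the right side tends to $0$ as $L\to\infty$.

Choose a flux $j$ with $\E j=e_k$. Since $\dv j=0$,
\[
\dv(jf_R)(x)=\sum_ij_i(x-e_i)\big(f_R(x)-f_R(x-e_i)\big).
\]
By H\"older's inequality its $\ell^1$ sum over $Q_{\rho R}$ is $O(R^{N-1})$. Write $e_kf_R=\langle jf_R\rangle_L+(e_kf_R-\langle jf_R\rangle_L)$, with $L=L(R)\to\infty$ slowly. Interpolate each component of these lattice fields affinely in its own direction and as a constant in the others; this turns lattice divergences into distributional ones. For every $\varphi\in C_c^\infty$ we obtain
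\[
\partial_k(\varphi\hat f_R)=b_k+\dv s_k,
\]
where $b_k$ and $s_k$ are supported in a fixed compact set, $b_k$ is bounded in $L^1$, and $s_k\to0$ in $L^1$. If $\Gamma$ is the fundamental solution of the Laplacian, then
\[
\varphi\hat f_R=\sum_k\partial_k\Gamma*b_k+\sum_{k,l}\partial_k\partial_l\Gamma*s_{kl}.
\]
The first sum is precompact in $L^1_{\rm loc}$. The second tends to $0$ in measure, by the weak $(1,1)$ bound for singular integrals. As $\hat f_R$ is bounded, a subsequence converges in $L^1_{\rm loc}$ to some $f$.

We may assume that the rescaled energy densities converge vaguely to a measure $\nu$. By Young's inequality, for real $z$,
\[
\bar m^{-1}\omega|z|^p\ge p\,j_i^\xi z-(p-1)\bar m^{-1}\omega|\Phi_i^\xi|^p.
\]
Take $z=R(f_R(x+e_i)-f_R(x))$, multiply by $R^{-N}\varphi(x/R)\ge0$, sum by parts, and use \eqref{eq:decouple}. This gives $\nu\ge p\A(\xi)\cdot Df-(p-1)W(\xi)$ as distributions, for every rational $\xi$. Hence $Df$ is a measure. Letting $|\xi|\to\infty$ shows that it has no singular part. Taking the supremum over $\xi$ gives $\nu\ge W(\nabla f)\,dy$.
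\end{proof}

\begin{corollary}\label{c:poincare}
For every $\delta>0$ there are $\kappa,r_1>0$ with the following property. If $r\ge r_1$, $0\le\varphi\le1$ and $\En(\varphi)\le\kappa r^{N-p}$, then one of the sets $\{\varphi=0\}\cap Q_{8r}$, $\{\varphi=1\}\cap Q_{8r}$ has measure at most $\delta r^N$.
\end{corollary}

\begin{proof}
A sequence of counterexamples would have a constant local limit, which contradicts \eqref{eq:local}.
\end{proof}

\begin{proposition}\label{p:hom}
If $0\le f_R\to f$ in $L^1$, then $S_{R^pt}f_R\to\bar S_tf$ in $L^1$ for every $t>0$.
\end{proposition}

\begin{proof}
Let first $f\in C_c^\infty$. Take a finite smooth partition of unity $\theta_k$ near its support, rational $\xi_k$ with $|\nabla f-\xi_k|\le\eps$ on the support of $\theta_k$, and $\eps$-minimizers $\chi_k$ in \eqref{eq:W} for $\xi_k$. By convexity and the ergodic theorem,
\[
\tilde f_R(x)=f(x/R)+R^{-1}\sum_k\theta_k(x/R)\chi_k(x)
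\]
satisfies $\limsup\En_R(\tilde f_R)\le\int W(\nabla f)+C\eps$. By density and a diagonal argument, every $f\in L^2$ with $\nabla f\in L^p$ is the $L^2$ limit of a \emph{recovery sequence} $\tilde f_R$ with $\limsup\En_R(\tilde f_R)\le\int W(\nabla f)$. For $f\in C_c^\infty$ it can be taken uniformly bounded.

Let $g_R$ be uniformly bounded with $g_R\to g$ in $L^2$, and let $J_h^Rg_R$ minimize $\frac1{2h}\|v-g_R\|_{2,R}^2+\frac1p\En_R(v)$. These minimizers are uniformly bounded and have bounded energy. By Lemma~\ref{l:compact} and \eqref{eq:local}, both terms are lower semicontinuous along a locally convergent subsequence. Comparison with recovery sequences shows that the limit is the minimizer $J_hg$ of the limit problem, and that both terms converge. So $J_h^Rg_R\to J_hg$ in $L^2$.

For the gradient flow $S_t$ of a nonnegative convex lower semicontinuous functional $\phi$ on a Hilbert space one has $\|S_tf-J_{t/n}^nf\|^2\le(t/n)\phi(f)$ \cite[Theorem 4.0.4]{AGS}. Applying this to both flows gives $S_{R^pt}\tilde f_R\to\bar S_tf$ in $L^2$ for $f\in C_c^\infty$. By contraction we may replace $\tilde f_R$ by $f(\cdot/R)$. If $f\ge0$, conservation of mass upgrades the convergence to $L^1$. The general case follows by $L^1$ contraction.
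\end{proof}

\section{Proof of Proposition~\ref{p:weighted}}\label{s:weighted}

Fix $\alpha\ge N-1$. Let $\eps\le1$ be a small number, depending only on $\max(\alpha,N)$, to be chosen in Step 2. Take $\delta$, $r_0$, $\eta_r$ from Definition~\ref{d:shell}. Decreasing $\delta$ and increasing the dyadic number $r_0$, we may assume that $u_0$ is supported in $Q_{r_0}$, that $r_0\ge\max(r_1,2)$, and that $m(Q_{8r})>(1+2^N)\delta r^N$ for $r\ge r_0$. Below, $r$ runs over the dyadic numbers $r\ge r_0$, and
\[
R=t^\beta,\qquad s=(R/r)^{1/\beta},\qquad\vartheta=\frac1{2(p-1)},\qquad k_r=k_r(t)=Kr^{-N}\min(1,s^{-\vartheta}).
\]

\emph{Step 1: level sets.} We claim that, if $K$ is large,
\begin{equation}\label{eq:level}
m(\{u(t)>k_r\}\cap Q_{8r})\le\delta r^N\qquad\text{for all }r\text{ and }t.
\end{equation}
For $r\ge R$ this is Chebyshev's inequality. For $r<R$ we argue by downward induction. Since $N\ge2$ we have $\vartheta<N\beta$, so $k_r/k_{2r}\ge2^{N-\vartheta/\beta}>1$. By \eqref{eq:trunc}, the function $\varphi=\min\{1,(u-k_{2r})_+/(k_r-k_{2r})\}$ satisfies
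\[
\En(\varphi)\le\frac C{t\,k_r^{p-1}}=CK^{1-p}s^{-1/2}r^{N-p}.
\]
By \eqref{eq:level} for $2r$, it vanishes on a subset of $Q_{8r}$ of measure larger than $\delta r^N$. Corollary~\ref{c:poincare} now gives \eqref{eq:level} for $r$.

\emph{Step 2: a weighted energy inequality.} The weight $w=r_0^\alpha+\sum_rr^\alpha(1-\eta_r)$ is comparable to $\max(r_0,|x|)^\alpha$. Put
\[
Y=\sum_xwu^2m,\qquad D=\sum_e\omega\,(\min_ew)|\nabla u|^p,\qquad E_r=\En(u;A_r).
\]
Then $\sum_rr^\alpha E_r\le C_0D$, with $C_0$ depending only on $\max(\alpha,N)$. We fix $\eps$ with $6\eps C_0\le1$. Testing the equation with $wu$ gives
\[
\tfrac12Y'+D\le\sum_rr^\alpha X_r,\qquad X_r=\sum_e\omega|\nabla u|^{p-1}u_e|\nabla\eta_r|.
\]
Let $k$ be any level with $m(\{u>k\}\cap A_r)\le\delta r^N$. On edges with $u_e>2k$ we have $u_e\le2((u-k)_+)_e$. So H\"older's inequality and \eqref{eq:shell} give
\begin{equation}\label{eq:X}
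X_r\le2\eps E_r+Ck\,\En(u\wedge2k;A_r)^{1/p'}r^{N/p-1}.
\end{equation}
For $r<R$ take $k=k_r$. By \eqref{eq:trunc} the last term is at most $Ct^{-1}r^{-N}s^{-\vartheta/p}$.

For $r\ge R$, suppose that for some $q\ge0$
\begin{equation}\label{eq:tail}
\sum_{|x|>\rho}u(x,t)\,m(x)\le C(R/\rho)^q\qquad\text{for all }\rho>0.
\end{equation}
This is always true for $q=0$. We may then take $k=Cr^{-N}(R/r)^q$. By Young's inequality the last term in \eqref{eq:X} is at most
\[
\eps E_r+Ck^pr^{N-p}\le\eps E_r+Ct^{-1}r^{-N}s^{1+\beta pq}.
\]
Since $r^{\alpha-N}=(t/s)^{\beta(\alpha-N)}$, summing over $r$ gives
\begin{equation}\label{eq:energy}
Y'+D\le Ct^{\beta(\alpha-N)-1}\qquad\text{if}\quad-\vartheta/p<\beta(\alpha-N)<1+\beta pq.
\end{equation}

\emph{Step 3: the case $\alpha>N$.} Suppose \eqref{eq:tail} holds for $t\ge1$. Integrating \eqref{eq:energy} proves \eqref{eq:weighted} for $N<\alpha<N+1/\beta+pq$. By the Cauchy--Schwarz inequality, \eqref{eq:weighted} implies \eqref{eq:tail} with exponent $(\alpha-N)/2$. Starting from $q=0$ and iterating, we reach every $\alpha>N$.

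\emph{Step 4: a Nash type inequality.} Let $\alpha=N-\gamma/\beta$ with $0<\gamma<\min(\beta,\vartheta/p)$. We claim that
\begin{equation}\label{eq:nash}
Y(t)\le Ct^{-\gamma}+C_1D(t)^{1/p}\int_0^tD(\tau)^{1/p'}d\tau,\qquad t>0,
\end{equation}
where $C_1$ depends only on $N$. The point is that no Poincar\'e inequality is needed on the set where $u$ is large. Mass found in a poorly connected set must have flowed into it, and the inflow is controlled by the earlier dissipation.

The functions $\zeta_r=\eta_{2r}-\eta_r\ge0$ are supported in $Q_{4r}\setminus Q_r$, and $\eta_{r_0}+\sum_r\zeta_r=1$. By \eqref{eq:level}, some vertex of $Q_{8r_0}$ has $u\le k_{r_0}\le Ct^{-\vartheta}$. By \eqref{eq:trunc}, $|\nabla u|\le Ct^{-1/p}$ on any fixed edge of $V$, and $1/p\ge\vartheta$. As $V$ is connected and $u$ is bounded, the contribution of $\eta_{r_0}$ to $Y$ is at most $C\min(1,t^{-2\vartheta})\le Ct^{-\gamma}$.

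For the other terms use $u^2\le4k_r^2+2u(u-k_r)_+$. The first part contributes at most $C\sum_rr^{\alpha+N}k_r^2\le Ct^{-\gamma}$. For the second part fix $t$, and put $\psi_r=\zeta_r(u(t)-k_r(t))_+$ and $E_r'=E_r+E_{2r}$. By \eqref{eq:shell} and \eqref{eq:level}, $\En(\psi_r)^{1/p}\le3E_r'(t)^{1/p}$. Since $\psi_ru_0=0$, the equation gives
\[
\sum_x\psi_ru(t)\,m=-\int_0^t\sum_e\omega\,\sigma(\nabla u(\tau))\nabla\psi_r\,d\tau\le3E_r'(t)^{1/p}\int_0^tE_r'(\tau)^{1/p'}d\tau.
\]
Multiply by $r^\alpha$, sum over $r$, and use H\"older's inequality. This proves \eqref{eq:nash}.

\emph{Step 5: the case $\alpha<N$.} Put $\theta=\min(\vartheta,1/(2pC_1))$, and choose $\gamma$ as in Step 4 with $\gamma<\theta$. Since $\theta\le(p'-1)/2$, the inequalities of H\"older and Hardy give
\[
\int_0^Tt^{\theta-1}D(t)^{1/p}\int_0^tD(\tau)^{1/p'}d\tau\,dt\le\frac{p'}{p'-1-\theta}\int_0^Tt^\theta D\,dt\le2p\int_0^Tt^\theta D\,dt.
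\]
Multiply \eqref{eq:energy}, with $q=0$, by $t^\theta$, integrate, and insert \eqref{eq:nash}:
\[
T^\theta Y(T)+\int_0^Tt^\theta D\,dt\le CT^{\theta-\gamma}+2pC_1\theta\int_0^Tt^\theta D\,dt.
\]
The last term is absorbed. Hence $Y(T)\le CT^{-\gamma}$, which is \eqref{eq:weighted}. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We first treat case (iii), and then show that (i) and (ii) both imply (iii).

\subsection{Convergence to the profile}
By $\ell^1$ contraction and the continuity of $F_M$ in $M$, we may assume that $u_0$ is finitely supported. Put $u_R=R^Nu(\cdot,R^{1/\beta})$ and $y(x)=(1+|x|)/R$. By Proposition~\ref{p:weighted} and \eqref{eq:trunc}, there are $\alpha_-<N<\alpha_+$ such that for $R\ge1$
\begin{equation}\label{eq:bounds}
R^{-N}\sum_x(y^{\alpha_-}+y^{\alpha_+})u_R^2\,m\le C,\qquad\En_R(u_R\wedge k)\le Ck.
\end{equation}
Apply the Cauchy--Schwarz inequality and $m(Q_r)\le Cr^N$ to the first bound. It shows that the mass of $u_R$ on $\{y<\eps\}$, on $\{y>1/\eps\}$ and on $\{u_R>1/\eps\}$ tends to $0$ with $\eps$, uniformly in $R$. By Lemma~\ref{l:compact}, applied to the truncations, every sequence $R\to\infty$ has a subsequence along which $u_R$ converges in $L^1$.

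Let $\mathcal K$ be the set of all such limits. Its elements are nonnegative, have integral $M/\bar m$, and inherit \eqref{eq:bounds}. So $\mathcal K$ is precompact in $L^1$ by Rellich's theorem.

Let $g=\lim u_{R_n}\in\mathcal K$ and $\lambda>1$. Along a subsequence, $u_{R_n/\lambda}\to f\in\mathcal K$. Proposition~\ref{p:hom} and scaling give $g=T_\lambda f$. Thus $\mathcal K\subset T_\lambda\mathcal K$ for every $\lambda$, and Lemma~\ref{l:attract} forces $\mathcal K=\{F_M\}$. This is \eqref{eq:clt}. Since $\alpha_+$ can be arbitrarily large, \eqref{eq:moments} follows.

\subsection{Independent weights}
In this subsection and the next, constants are deterministic and $r$ is large depending on $\omega$. We use two known facts, valid for large $K$.

First, call a vertex regular if all weights at it lie in $\{0\}\cup[1/K,K]$. The edges of positive weight between regular vertices have a unique infinite cluster $V'$. The components of $V\setminus V'$, called holes, are finite, and the diameter of the hole containing a given point has an exponential tail. See \cite[Section 2]{ABDH}, and \cite[Proposition 2.3]{BP} for the underlying block argument.

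Second, the edges with weights in $[1/K,K]$ form a supercritical Bernoulli percolation, with infinite cluster $V''\supset V'$. Let $\pi(x)$ be the point of $V''$ closest to $x$. Let $\ell(x)\ge1$ be the least integer such that $\pi(x),\pi(x+e_1),\dots,\pi(x+e_N)$ are connected by such edges inside $x+Q_{\ell(x)}$. Then $\ell$ has moments of all orders. This follows from the chemical distance estimate of \cite{AP} and the exponential tail of the distance to $V''$.

Let $\langle\cdot\rangle$ be the average over $A'=Q_{3r}\setminus Q_{3r/4}$. For $f:V\to\R$ put $F=f\circ\pi$. If $1<q<p$, then $|\nabla F(x)|^q\le C\ell(x)^{Nq}\sum|\nabla f(e)|^q$, where the sum is over the edges of $V''$ in $x+Q_{\ell(x)}$. Sum over $x\in A'$ and exchange the sums. Each edge receives at most a stationary coefficient that has all moments. Also $\max_{A'}\ell=o(r)$. H\"older's inequality and the ergodic theorem give
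\begin{equation}\label{eq:ext}
\langle|\nabla F|^q\rangle^{p/q}\le Cr^{-N}\En(f;A_r).
\end{equation}
For $f(x)=\xi\cdot x+\chi(x)$ with $\chi$ bounded we have $\langle\nabla F\rangle\to\xi$. So \eqref{eq:ext} gives $|\xi|^p\le CW(\xi)$.

Take a cutoff equal to $1$ on $Q_{5r/4}$ and to $0$ off $Q_{7r/4}$, with Lipschitz constant $C/r$. Replace it on each hole by its maximum there, and call the result $\eta_r$. Let $g(x)$ be one plus the largest diameter of a hole adjacent to $x$. Then $g$ has all moments and $\max_{Q_{4r}}g=o(r)$. An edge of $V$ with $\nabla\eta_r\ne0$ has an end $x\in V'\cap A'$. It has weight at most $K$, and $|\nabla\eta_r|\le Cg(x)/r$ on it. Thus $\En(\eta_r)\le Cr^{N-p}$. Since $f_e\le F(x)+|\nabla f(e)|$, we also have
\[
\sum_e\omega|\nabla\eta_r|^pf_e^p\le Cr^{N-p}\langle g^pF^p\rangle+o(1)\,\En(f;A_r).
\]

Now let $f$ be as in \eqref{eq:shell}. As $m\ge1/K$ on $V''$, the fraction of $A'$ on which $F>0$ is at most $\PP(\ell>n)+Cn^N\delta+o(1)$ for every $n$. So it is at most $\delta'$, with $\delta'\to0$ as $\delta\to0$. Take $q$ close to $p$. The Sobolev--Poincar\'e inequality on $A'$ gives $\langle F^{\bar p}\rangle^{1/\bar p}\le Cr\langle|\nabla F|^q\rangle^{1/q}$ for some $\bar p>p$. By H\"older's inequality and \eqref{eq:ext},
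\[
r^{N-p}\langle g^pF^p\rangle\le C(\delta')^c\,\En(f;A_r).
\]
This proves the shell inequality.

\subsection{Weights with moments}
In case (ii), $\E\omega^{-1/(p-1)}<\infty$. So $W$ is nondegenerate by H\"older's inequality, because $\chi\circ\tau_{e_i}-\chi$ has mean zero.

Consider the slices $\Sigma=\{x\in Q_{2r}:x_i=\pm\rho\}$, for each $i$, each sign and $r\le\rho<2r$. Let $\langle\cdot\rangle_\Sigma$ denote the average over $\Sigma$, and let $\omega_*(x)$ be the least weight at $x$. Given $\eps_1>0$, call $\Sigma$ good if
\[
\langle m^a+\omega_*^{-b}\rangle_\Sigma\le C_2,\qquad\langle m^a\one_{\{m>\Lambda\}}\rangle_\Sigma\le\eps_1^a.
\]
By the ergodic theorem we can fix $C_2$ and $\Lambda=\Lambda(\eps_1)$ so that half of the slices in each of the $2N$ families are good. Let $\eta_r(x)=\min_i\eta^i(x_i)$, where $\eta^i$ decreases from $1$ to $0$ by steps of size at most $C/r$, taken only on leaving a good slice. Then $\En(\eta_r)\le Cr^{N-p}$ and
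\begin{equation}\label{eq:slices}
\sum_e\omega|\nabla\eta_r|^pf_e^p\le Cr^{N-1-p}\sum_{\Sigma\text{ good}}\langle mf^p\rangle_\Sigma+Cr^{-p}\En(f;A_r).
\end{equation}

Define $q\ge1$ by $p/q=1+1/b$, and let $a'=a/(a-1)$. Condition (ii) says that $W^{1,q}$ embeds in $L^{pa'}$ in dimension $N-1$. For $\delta_1\le1/2$, the function $h=(f-\langle f\rangle_\Sigma/\delta_1)_+$ is positive on a fraction at most $\delta_1$ of $\Sigma$. On a good slice, the inequalities of H\"older and Sobolev therefore give
\[
\langle mh^p\rangle_\Sigma\le(\eps_1+\Lambda\delta_1^{1/a})\,\|h\|^p_{pa',\Sigma}\le C(\eps_1+\Lambda\delta_1^{1/a})\,r^{p+1-N}\En(f;\Sigma),
\]
where the middle norm is normalized. Hence the first term on the right of \eqref{eq:slices} is at most
\[
C(\eps_1+\Lambda\delta_1^{1/a})\,\En(f;A_r)+C\delta_1^{-p}r^{N-1-p}\sum_\Sigma\langle f\rangle_\Sigma^p.
\]

Put $G=(r^{p-N}\En(f;A_r))^{1/p}$. On the slab formed by one family of slices, the average of $r|\nabla f|$ is at most $CG$, by H\"older's inequality. Let $f$ be as in \eqref{eq:shell}. Since $m>0$, $f$ is positive on a fraction at most $\delta'$ of the slab, with $\delta'\to0$ as $\delta\to0$. By the Sobolev--Poincar\'e inequality its average there is at most $C(\delta')^{1/N}G$. The total variation of $\rho\mapsto\langle f\rangle_\Sigma$ is at most $CG$, so $\langle f\rangle_\Sigma\le CG$ for each slice. Therefore
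\[
r^{N-1-p}\sum_\Sigma\langle f\rangle_\Sigma^p\le C(\delta')^{1/N}\En(f;A_r).
\]
Choosing $\eps_1$, $\delta_1$ and $\delta$ in this order proves the shell inequality. \qed

\section{Proof of Theorem~\ref{t:uniform}}\label{s:uniform}

Let $\partial A$ denote the edge boundary of $A$ in $V$. By \cite[Theorem A.1]{BBHK}, almost surely for large $n$, every connected $A\subset V\cap Q_n$ with $\#A\ge(C\log n)^{N/(N-1)}$ has $\#\partial A\ge c(\#A)^{1-1/N}$. Put $\nu=1/(2N)$. We treat each component separately, using $\#\partial A\ge1$ for the small ones. For large $R$ this gives
\begin{equation}\label{eq:iso}
\#\partial A\ge cR^{N-1}(\#A/R^N)^{1-\nu}\qquad\text{for }A\subset V\cap Q_{R^2},\ \#A\le R^N.
\end{equation}

Let $R=t^\beta$, $f=R^N(u(t)-U_M(t))$, $S=\sup f_+$ and $a(k)=R^{-N}\#\{f>k\}$. Fix $k_0>0$. By \eqref{eq:clt}, $a(k_0)\to0$. By \eqref{eq:weighted} with $\alpha>N$, we have $\{f>k_0\}\subset Q_{R^2}$ for large $t$.

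For $k\ge k_0$ test the equation with $h=(f-k)_+$. Since $F_M$ is Lipschitz, $R^N\nabla u=\nabla f+O(1/R)$. Hence $\sigma(R^N\nabla u)\nabla h\ge c|\nabla h|^p-CR^{-p}$ on the edges meeting $\{f>k\}$. With \eqref{eq:BC} this gives
\[
\En(h)\le C(1+S)^2R^{N-p}a(k).
\]
By the coarea formula, \eqref{eq:iso} and H\"older's inequality,
\[
I(k):=\int_k^\infty a(l)^{1-\nu}dl\le CR^{1-N}\sum_e|\nabla h|\le\Theta\,a(k),\qquad\Theta=C(1+S)^{2/p}.
\]
So $(I^\nu)'\le-\nu\Theta^{\nu-1}$ on $(k_0,S)$, and $S\le k_0+\nu^{-1}\Theta\,a(k_0)^\nu$. As $2/p<1$ and $k_0$ is arbitrary, $S\to0$.

In particular $\|u(t)\|_\infty\le CR^{-N}$. The second bound in \eqref{eq:BC}, applied from time $t/2$, gives $\|\partial_tu\|_\infty\le CR^{-N}/t$. The same argument now applies to $-f$. \qed

\section{Proof of Theorem~\ref{t:counter}}\label{s:counter}

We build a hierarchy of reservoirs of increasing size. Each one empties into the next, although the total conductance per unit volume decreases from one level to the next. In the linear case this would send the mass back down.

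\subsection{A nonreciprocal network}
The operator $\LL$ makes sense on any finite graph with conductances. For $p=2$ and large $h$, the next lemma would contradict the symmetry of the Green function.

\begin{lemma}\label{l:net}
There is $C_*=C_*(p)$ with the following property. For all integers $h\ge1$ and $I\ge C_*^h$ there is a simple graph with at most $C_*hI$ vertices, degrees at most $C_*$ and conductances in $[2^{-h}/C_*,C_*]$. It has a set $X$ of $I$ \emph{inputs} and a disjoint set $O$ of \emph{outputs}, such that:
\begin{enumerate}
\item[(a)] the edges meeting $O$ have total conductance at most $C_*2^{-h}I$;
\item[(b)] for each $x\in X$ there are a function $0\le g\le C_*$, vanishing on $O$, and a probability measure $\nu$ such that
\[
\LL g=\nu-\one_{\{x\}},\qquad\nu(O)\ge1-2^{-h},\qquad\sum_Xg^{p-1}\le C_*h.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=n(p)$ be large, $D=2^n$ and $\ell=n^{-p/2}$. A \emph{block} is a binary tree of depth $n$, with $D$ leaves at height $0$ and the root at height $n$. Its edges between heights $k$ and $k+1$ have conductance $2^k$.

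As in \cite{Ma}, take free generators $s_1,\dots,s_D$ of a subgroup of $SL_2(\Z)$. Words of length at most $8h$ have entries at most $C^h$. Reducing modulo a larger integer, we get a finite group $\Gamma$ of order at most $C_*^h$ in which no nontrivial reduced word of length at most $8h$ equals the identity.

For $\gamma\in\Gamma$ and each \emph{level} $1\le i\le h$ take a block $(\gamma,i)$, with its conductances multiplied by $2^{-i}$. At level $0$ take only roots $(\gamma,0)$. Join the root of $(\gamma,i-1)$ to the $k$-th leaf of $(\gamma s_k,i)$ by a \emph{link} of conductance $2^{-i}\ell$. A cycle spells a reduced word, so it contains more than $8h$ links. Take $\lceil I/\#\Gamma\rceil$ disjoint copies of this graph. Let $X$ consist of $I$ roots of level $0$, and let $O$ consist of all roots of level $h$. Then (a) holds.

Fix $x\in X$. Consider the non-backtracking paths from $x$, stopped on reaching $O$ or at the $2h$-th root after $x$. They use at most $4h$ links, so they form a tree. Ground its ends, and let $g$ be the potential of the unit current from $x$, extended by $0$ off the tree. Then $\LL g=\nu-\one_{\{x\}}$, where $\nu$ is the distribution of the current among the ends.

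A grounded branch has conductance $\mathsf c$ if it draws the current $\mathsf cv^{p-1}$ at potential $v$. Conductances add in parallel, and the resistances $\mathsf c^{-1/(p-1)}$ add in series. At each vertex the current splits among the branches in proportion to their conductances. This defines a random path from $x$ whose end has law $\nu$. We measure conductances at level $i$ in units of $2^{-i}$. The following bounds have constants independent of $n$.
\begin{enumerate}
\item A branch that descends from height $k$ in a block has conductance at most $2^{k-1}\min(\ell,k^{1-p})$. Indeed, it passes through $k$ layers of total conductance $2^{k-1}$ each, and then through $2^{k-1}$ links.
\item A branch that starts with a link to the next level has conductance at least $c\ell$. Indeed, keep only the link, the path to the root of the next block, and the $D$ upward links there. The largest resistance $\rho$ of such a branch then satisfies $\rho\le C\ell^{-1/(p-1)}+(2/D)^{1/(p-1)}\rho$.
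\item By (2) and the series law, a branch that ascends from height $k$ in a block has conductance at least $c\min(2^k,D\ell)$.
\end{enumerate}
At a root at least $D-1$ upward links are available. So the path descends into the block of that root with probability at most $Cn^{1-p}/\ell$. If it takes an upward link, it turns down before the next root with probability at most
\[
C\sum_{k<n}2^k\min(\ell,k^{1-p})\Big(2^{-k}+\frac1{D\ell}\Big)\le Cn\ell+C\frac{n^{1-p}}\ell\le Cn^{1-p/2}.
\]
Since $p>2$, we can fix $n$ so that, whatever the past, the next root is one level higher with probability at least $1-2^{-6}$. Otherwise its level drops by at most one. The path misses $O$ only if more than $h/2$ of its $2h$ steps fail. This has probability at most $2^{2h}2^{-3h}=2^{-h}$.

Finally, let $y$ be a root of level $0$. By (2), $g(y)^{p-1}$ is at most $C(p)$ times the probability that the path visits $y$. The path visits at most $2h+1$ roots, and $g\le g(x)$. This proves (b).
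\end{proof}

\subsection{The environment}
From now on constants may depend on $p$ and $N$. Put $\kappa=\lfloor N/C(p)\rfloor$ and $d=2\kappa+2$, with $C(p)$ so large that $2^N\ge C_*^{4\kappa}$ and $d<N$. We take $N$ so large that $\kappa$ is large in terms of $p$. Put
\[
\lambda=3p+2,\qquad L_j=2^j,\qquad R_1=1,\qquad R_{j+1}=L_jR_j,
\]
so that $2^{O(j)}=R_j^{o(1)}$. Write $\Z^N=\Z^d\times\Z^{N-d}$, and call the sets $\Z^d\times\{y\}$ \emph{layers}. In both factors take nested partitions into cubes of side $R_j$. We use only $j\ge j_0$, with $j_0$ large.

\emph{The abstract graph.} To each cube $B\subset\Z^d$ of side $R_{j+1}$ assign a copy of the network of Lemma~\ref{l:net} with $h=4\kappa j$ and $I=L_j^N$. Multiply its conductances by $R_j^2L_j^\kappa$, and add a path through its outputs.

For $j>j_0$, label the inputs by the pairs $(B',i)$. Here $B'\subset B$ is a subcube of side $R_j$, and $i$ is one of the $L_j^{N-d}$ positions of a cube of side $R_j$ inside its parent in $\Z^{N-d}$. For each pair add a vertex $w(B',i)$. Join it to the input $(B',i)$ by a \emph{cable} of conductance $R_j^2$, and to the last output of $B'$ by a \emph{connector}. The vertices of the network and the vertices $w(B',i)$ are said to belong to $B$. There are $2^{O(j)}$ of them.

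\emph{The embedding.} Place these vertices in $B$, with $w(B',i)\in B'$, in the same way for all cubes of the same size. We require that two distinct vertices belonging to equal or nested cubes differ in every coordinate. This can be done greedily, since the lower levels use at most a fraction $\sum_{l\ge j_0}2^{O(l)}/R_{l+1}<1/2$ of the values of each coordinate.

Give all connectors one colour. Colour the other edges properly with a number of further colours that depends only on $p$. Reserve four coordinate directions for each colour. Replace each edge by a monotone lattice path that changes the $d$ coordinates one after another. It uses two directions of its colour first and the other two last.

These paths meet only at common ends, except for connectors issuing from the same output. To see this, let $z$ lie on two of them. Their ends then belong to nested cubes. For each path, all coordinates of $z$ but one are coordinates of its ends. So the paths have a common end $v$, which agrees with $z$ in at least $d-2$ coordinates. If $z\ne v$, the directions in which $z$ differs from $v$ are reserved for the colours of both paths. Hence both are connectors.

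\emph{The weights.} In every layer, consider the path of length $l$ that replaces a network edge or a cable of conductance $\mathsf c$. Give its two end edges the weight $3^{p-1}\mathsf c$ and its other edges the weight $(3(l-2))^{p-1}\mathsf c$. By the series law it has conductance $\mathsf c$.

Let $P'=B'\times\Sigma'$ be a cube of side $R_j$, $j>j_0$, with parent $P=B\times\Sigma$, and let $i$ be the position of $\Sigma'$ in $\Sigma$. The \emph{reservoir} $Z(P')$ is the union of
\begin{itemize}
\item the output path of $B'$ and the connector to $w(B',i)$, in all layers $y\in\Sigma'$, and
\item the \emph{plate} $\{w(B',i)\}\times\Sigma$, with all its lattice edges.
\end{itemize}
Connectors issuing from the same output are used in different layers, so the reservoirs are disjoint. Give the edges of $Z(P')$ a common weight $\mu$, so that their total weight is $R_j^{N-d+\lambda}$. Then
\begin{equation}\label{eq:res}
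R_j^{\lambda-1-o(1)}\le\mu\le CR_j^\lambda,\qquad m\asymp\mu\ \text{ on }Z(P'),\qquad m(Z(P'))\asymp R_j^{N-d+\lambda}.
\end{equation}
All remaining edges of $\Z^N$ get weight $1$. Thus $\omega\ge1$.

Finally, shift the nested partitions by a Haar distributed element of $\varprojlim(\Z/R_j\Z)^N$. This makes $\omega$ stationary and ergodic. The edges added at stage $j$ have density at most $R_j^{1-d+o(1)}$ and weight at most $R_j^{\lambda+o(1)}$. So $\E\omega^a<\infty$ for $a<(d-1)/\lambda$, and in particular for $a=c_pN$.

\subsection{Transfer of mass}
Fix $P'$ and $P$ as above. Write $Z=Z(P')$, $Z^+=Z(P)$, $R=R_j$ and $L=L_j$.

\begin{lemma}\label{l:transfer}
For large $j$ there is $T\ge1$ such that $u(t)=S_t(\one_Z/m(Z))$ has mass at least $1-C/L$ on $Z\cup Z^+$ for $0\le t\le T$, and
\[
\|u(T)-\one_{Z^+}/m(Z^+)\|_1\le C/L.
\]
\end{lemma}

\begin{proof}
We construct an approximate solution and apply \eqref{eq:stab}. Let $J_j=R_j^2R_{j+1}^{N-d}$ be the total conductance of the cables leaving $Z$, and write $J=J_j$. Then $J_{j+1}\asymp JL^{N-2\kappa}$. By Lemma~\ref{l:net}(a), the network edges meeting $Z^+$ have total weight at most
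\begin{equation}\label{eq:back}
CJL^{N-3\kappa}\le CJ_{j+1}L^{-\kappa}.
\end{equation}

\emph{The potential.} Let $x$ be the input $(B',i)$, with $g$ and $\nu$ as in Lemma~\ref{l:net}(b). In each layer $y\in\Sigma$ put $G=L^{-\kappa/(p-1)}g$ on the network of $B$. Put $G=G_0:=G(x)+1$ on $Z$. Interpolate harmonically along the paths of this network and of the cable from $Z$ to $x$, and put $G=0$ elsewhere.

In each of these layers a current $R^2$ leaves the plate of $Z$, and all but a fraction $L^{-4\kappa}$ of it enters $Z^+$. The other currents created by $G$ are of three kinds.
\begin{itemize}
\item Into the other cables: at most $CJL^{-\kappa}\sum_Xg^{p-1}\le CJhL^{-\kappa}$ in total.
\item From $Z$ back into the network of $B'$: at most $CJL^{-\kappa}$, by \eqref{eq:back} at stage $j-1$.
\item Through edges of weight $1$: at most $R^{N-d+1+o(1)}=JR^{-1+o(1)}$.
\end{itemize}
Each of these is at most $CJ/L$.

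\emph{Correction inside the reservoirs.} We use the following fact. Suppose a finite graph $\mathcal Z$ with unit conductances and degrees at most $2N$ satisfies $\#A\le\Lambda\,\#\partial A$ whenever $\#A\le\#\mathcal Z/2$. If $|\LL\varphi|\le1$, then $\operatorname{osc}\varphi\le C\Lambda^{p'}\log\#\mathcal Z$.

Indeed, let $A=\{\varphi>k\}$, with $k$ at least the median. Then $\sum_{\partial A}|\nabla\varphi|^{p-1}\le\#A\le\Lambda\,\#\partial A$, so half of the edges of $\partial A$ have $|\nabla\varphi|\le(2\Lambda)^{1/(p-1)}$. Raising $k$ by this amount reduces $\#A$ by a factor $1-c/\Lambda$. The same applies to $-\varphi$, and the fact follows.

A reservoir is a cube with paths attached, at most one at each vertex. The side of the cube and the lengths of the paths are at most $R^{1+o(1)}$. By the $\ell^1$ Poincar\'e inequality on the cube we may take $\Lambda=R^{2+o(1)}$.

Put $\nu_Z=m\one_Z/m(Z)$, and define $\nu_{Z^+}$ likewise. On the graph $Z$ solve the Neumann problem that carries the total current $J$ from $\nu_Z$ to the uniform measure on the plate. On $Z^+$ solve the one that carries $J$ from the outputs, distributed in each layer according to $\nu(\cdot\mid O)$, to $\nu_{Z^+}$. The right hand sides are bounded by $R^{2+o(1)}$. By \eqref{eq:res}, the solutions can be normalized so that they are bounded by
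\[
R^{2p'+o(1)}\big(R^2/R^{\lambda-1}\big)^{\frac1{p-1}}=R^{-1+o(1)}.
\]
Add them to $G$ and call the result $\tilde G$. The other edges meeting $Z\cup Z^+$ have total weight $JR^{o(1)}$, so the currents through them change by at most $JR^{-1+o(1)}$ in total. The paths on which $G$ was interpolated have measure at most $JR^{p+o(1)}$. Therefore
\begin{equation}\label{eq:G}
\sum_x|\LL\tilde G-J(\nu_{Z^+}-\nu_Z)|\le CJ/L,\qquad\|\tilde G-G_0\one_Z\|_1\le R^{-1+o(1)}m(Z).
\end{equation}

\emph{The approximate solution.} Put $v(t)=a(t)\tilde G+b(t)\one_{Z^+}$, where
\[
G_0m(Z)\,a'=-Ja^{p-1},\qquad G_0m(Z)\,a(0)=1,\qquad m(Z^+)\,b=1-G_0m(Z)\,a.
\]
Let $T$ be the time at which $a=a(0)/L$. Then $T\ge m(Z)^{p-1}/(2J)\ge1$ and $\int_0^TJa^{p-1}dt\le1$. We have
\[
m\,\partial_tv-\LL v=a'm(\tilde G-G_0\one_Z)+a^{p-1}\big[J(\nu_{Z^+}-\nu_Z)-\LL\tilde G\big]+\big[\LL(a\tilde G)-\LL v\big].
\]
By \eqref{eq:G}, the first two terms contribute at most $C/L$ to \eqref{eq:stab}.

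The third term comes from the edges leaving $Z^+$. Their total weight is at most $CJL^{N-d+2}$. By \eqref{eq:res}, $b\le CL^{1-(N-d+\lambda)}a$ on $[0,T]$. The current through such an edge changes by at most $C\omega\,ba^{p-2}$. So the third term has sum at most $CJL^{3-\lambda}a^{p-1}$, and it too contributes at most $C/L$.

Finally, by \eqref{eq:G}, $v(t)$ is within $C/L$ in $\ell^1$ of $G_0a(t)\one_Z+b(t)\one_{Z^+}$. This function has mass $1$. It equals $\one_Z/m(Z)$ at $t=0$, and is within $2/L$ of $\one_{Z^+}/m(Z^+)$ at $t=T$.
\end{proof}

We can now prove Theorem~\ref{t:counter}. Let $Z_j$ be the reservoir of the cube of side $R_j$ containing the origin. Choose $j_1$ so large that Lemma~\ref{l:transfer} applies for $j\ge j_1$ and $\sum_{j\ge j_1}C/L_j\le1/2$. By $\ell^1$ contraction the errors of successive transfers add up. So the solution with datum $\one_{Z_{j_1}}/m(Z_{j_1})$ has mass at least $1/2$ on $Z_{j(t)}\cup Z_{j(t)+1}$ at every time $t$, where $j(t)\to\infty$. By \eqref{eq:res}, $\min_{Z_j}m\to\infty$. Hence \eqref{eq:condense} holds for this solution.

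Any nontrivial nonnegative solution is positive at time $1$, so at that time it dominates a multiple of $\one_{Z_{j_1}}$. Comparison and scaling complete the proof. \qed

\end{document}
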